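\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}

\title{The border-Neimark-Sacker bifurcation at every rotation angle:\\
torus grazing and the cycles that survive it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a cycle of a nonsmooth system that reaches a discontinuity boundary while two of its multipliers $e^{\pm i\theta_0}$, $0<\theta_0<\pi$, lie on the unit circle. Colombo and Dercole showed that, away from strong resonances and for a nonzero Lyapunov coefficient, the bifurcating torus grazes the boundary along a locus tangent to the Neimark-Sacker curve. We prove that the tangency needs neither hypothesis. Under explicit generic conditions, which allow every $\theta_0$, we then describe the orbits that do not cross the boundary for all nearby parameters. The grazing locus is a single curve. It is $C^k$ near the codimension-two point for every $k$, but need not be $C^\infty$ in any neighbourhood of it. It is present at the 1:4 resonance, while at the 1:3 resonance an explicit inequality decides whether it exists. Beyond it, phase-locked cycles survive in infinitely many spikes, whose asymptotic lengths we compute. The distance between the torus grazing and the last border collision is thereby governed by the rational approximations of $\theta_0/2\pi$. Degeneracies of any finite order of the Lyapunov coefficients are also treated, and three examples mark the limits of the results.
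\end{abstract}

\section{Introduction}
When a cycle of a nonsmooth system touches a discontinuity boundary, its Poincar\'e map is smooth on one side of a hypersurface. The form of the map on the other side depends on whether the system has impacts, sliding or switching. The orbits that stay on the smooth side are the same for all these classes, so they make up the part of the bifurcation that can be described in general.

Colombo and Dercole \cite{CD} took this point of view for cycles that are non-hyperbolic at the contact. In the fold and flip cases the secondary invariant set is a periodic orbit, which can be followed with the implicit function theorem; see also \cite{SM09}, and \cite{SM08,S26} for the analogous Hopf problem. In the Neimark-Sacker (NS) case it is a closed invariant curve of the map, that is, a torus of the flow. By enclosing this curve between two circles, they showed that its grazing locus is quadratically tangent to the NS curve. They assume that the first Lyapunov coefficient is nonzero and that the angle $\theta_0$ of the critical multipliers is neither $\pi/2$ nor $2\pi/3$. Uniqueness of the grazing curve is inferred from the nearly elliptical shape of the invariant curve, and its regularity is not considered. To our knowledge this is still the best general result; the recent account \cite{S24} excludes the same angles. For particular classes of systems, torus grazing and the resulting dynamics are studied in \cite{TD,SKHB,SO}.

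Here we strengthen the NS result in four ways. Let $\mu$ be the logarithm of the modulus of the critical multipliers, and let $\eps$ measure the distance of the cycle from the boundary.

First, a closed invariant curve can lie on the smooth side only if $|\mu|\le C\eps^2$, whatever the angle and the nonlinear terms (Theorem~\ref{th:tan}). Second, the grazing locus is a single curve $\mu=g(\eps)$, of class $C^k$ near $\eps=0$ for every $k$ (Theorem~\ref{th:gr}). This holds under the hypotheses of \cite{CD}, and also at $\theta_0=\pi/2$ if the angle varies along the NS curve. At $\theta_0=2\pi/3$ there is an explicit number $\tau$ such that the curve exists if $\tau>1$, with a different quadratic coefficient, and does not exist if $\tau<1$.

Third, the diagram does not end at the grazing curve. A cycle of period $q$ on the invariant curve can step over the short arc that has crossed the boundary. This produces a spike of parameters for each rational rotation number, of length proportional to $\eps^2/q^2$ up to an error smaller than every power of $\eps$ (Theorem~\ref{th:sp}). The quadratic law still holds for these cycles. However, they overshoot the grazing curve by at least a constant times $\eps^3$, along a sequence $\eps\to0$, whenever $\theta_0/2\pi$ is irrational, and for some angles the overshoot is not $O(\eps^{2+\gamma})$ for any $\gamma>0$ (Corollary~\ref{co:dio}). Fourth, a smooth grazing curve exists when the Lyapunov coefficient vanishes, apart from a degeneracy of infinite codimension (Theorem~\ref{th:deg}).

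The tools are classical: rescaling and averaging near a resonance \cite{Ar,Ku}, normal hyperbolicity \cite{Fe,HPS}, and the theory of circle maps \cite{KH}. The Hamiltonian limit of the 1:3 resonance and the monotonicity of the associated ratio of integrals belong to the smooth theory \cite{Ho,CLW}; we include a short proof of the latter.

Section~\ref{sec:fa} fixes the setting, proves the tangency and states the reductions. Sections~\ref{sec:gr}--\ref{sec:deg} treat the grazing of the invariant curve, the phase-locked cycles, and the degenerate case. Section~\ref{sec:ex} contains the examples and Section~\ref{sec:cr} lists what remains open. The reductions are proved in the Appendices.

\section{The framework of analysis}
\label{sec:fa}
As in \cite{CD}, we consider a map $z\mapsto F(z,\alpha)$, $z\in\R^n$, $\alpha\in\R^2$, which describes the system on the side $H(z,\alpha)\le0$ of a boundary. Both $F$ and $H$ are $C^\infty$, and we fix a smooth extension of $F$ to a neighbourhood of $(0,0)$. We assume that $F(0,0)=0$ and $H(0,0)=0$, and that the only eigenvalues of $F_z(0,0)$ on the unit circle are the simple eigenvalues $\lambda_0=e^{i\theta_0}$ and $\bar\lambda_0$, with $0<\theta_0<\pi$. Let $\bar z(\alpha)$ be the continuation of the fixed point, let $\lambda=e^{\mu+i\theta}$ be the continuation of $\lambda_0$, and put $\eps=-H(\bar z(\alpha),\alpha)$. The conditions of \cite{CD} are:
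\begin{itemize}
\item[(i)] $\theta_0\ne\pi/2,\,2\pi/3$, and the first Lyapunov coefficient is nonzero.
\item[(ii)] $H_z(0,0)$ does not vanish on the critical eigenspace.
\item[(iii)] $(\mu,\eps)$ are local coordinates in the parameter plane.
\end{itemize}
We assume (ii) and (iii) throughout, but not (i). The NS curve is $\mu=0$, and the fixed point has its border collision on $\eps=0$. We write
\[
\nu=\frac{\partial\theta}{\partial\eps}(0,0)
\]
for the rate at which the angle varies along the NS curve. All statements concern small $\alpha$.

Fix a small closed neighbourhood $U$ of $z=0$. Let $\Lambda=\Lambda(\alpha)$ be the union of the two-sided orbits contained in $U\cap\{H\le0\}$, and call these orbits \emph{admissible}. An \emph{admissible curve} is a Jordan curve $\Gamma\subset\Lambda$ with $F(\Gamma)=\Gamma$; no smoothness is required. It \emph{grazes} if it meets $H=0$.

The set $\Lambda$ lies in a two-dimensional centre manifold. Close enough to the origin, this manifold can be taken to have any prescribed finite smoothness. Each argument below uses finitely many derivatives, so ``smooth'' will mean ``with as many derivatives as needed''. The set $\Lambda$ does not depend on this choice.

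Choose a complex coordinate $w$ on the centre manifold, centred at the fixed point, and remove the nonresonant quadratic and cubic terms \cite{Ku}. By (ii), after multiplying $w$ by a complex factor depending on $\alpha$, the restrictions of $F$ and $H$ are
\begin{equation}\label{eq:f}
f(w)=\lambda\,(w+b\bar w^2+cw^2\bar w+d\bar w^3)+O(|w|^4),\qquad
h(w)=-\eps+\Re w+O(|w|^2).
\end{equation}
Here $b\equiv0$ unless $\theta_0=2\pi/3$, and $d\equiv0$ unless $\theta_0=\pi/2$. From $\det Df=|f_w|^2-|f_{\bar w}|^2$ we get
\begin{equation}\label{eq:det}
\det Df=e^{2\mu}\big(1+4a|w|^2+O(|w|^3)\big),\qquad a=\Re c-|b|^2 .
\end{equation}
From now on $a$ and $b$ denote the values at $\alpha=0$. Away from strong resonances, $a$ is the first Lyapunov coefficient.

\begin{theorem}\label{th:tan}
There is a constant $C$ such that $\Lambda$ is empty for $\eps<0$ and $\Lambda\subset\{|w|\le C\eps\}$ for $\eps\ge0$. If an admissible curve exists, then $|\mu|\le C\eps^2$.
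\end{theorem}

\begin{proof}
Since $0<\theta_0<\pi$, the powers of $\lambda_0$ enter every open half of the unit circle. By compactness there are $j_0$ and $c_0>0$ with $\max_{0\le j\le j_0}\Re(\lambda_0^jw)\ge2c_0|w|$ for all $w$. For $w\in\Lambda$ this gives
\[
0\ge\max_{0\le j\le j_0}h(f^j(w))\ge-\eps+c_0|w|,
\]
which proves the first claim. The diffeomorphism $f$ maps the interior of an admissible curve onto itself, so $\det Df=1$ at some point of that interior. There $|w|\le\eps/c_0$, and \eqref{eq:det} gives $\mu=O(\eps^2)$.
\end{proof}

We may therefore take $\eps>0$. Fix a large constant $M\ge C$. If $b=0$, then $\log|f(w)/w|=\mu+O(|\mu|\eps+\eps^2)$ on $\Lambda\setminus\{0\}$, and hence
\begin{equation}\label{eq:far}
\Lambda=\{0\}\qquad\text{if } b=0 \text{ and } |\mu|\ge M\eps^2 .
\end{equation}
In the region $|\mu|\le M\eps^2$ we put $w=\eps\zeta$ and $\mu=\eps^2m$, and regard $\Lambda$ as a subset of the disc $|\zeta|\le C$. The rescaled map $G$ and the function $\tilde h=h/\eps$ are smooth in $(\zeta,m,\eps)$, and
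\begin{gather}
G(\zeta)=\lambda_0\big(\zeta+\eps X(\zeta)\big)+O(\eps^2),\qquad X(\zeta)=i\nu\zeta+b\bar\zeta^2,\label{eq:G}\\
\det DG=1+\eps^2(2m+4a|\zeta|^2)+O(\eps^3),\qquad \tilde h=\Re\zeta-1+O(\eps).\label{eq:detG}
\end{gather}
We replace the nonresonance part of (i) by the weaker condition
\begin{itemize}
\item[(iv)] If $\theta_0=\pi/2$ or $\theta_0=2\pi/3$, then $\nu\ne0$.
\end{itemize}
Suppose that $b\ne0$ and $\nu\neq0$. The nonzero equilibria of $X$ are the three roots of $\zeta^3=ib\nu^3/|b|^4$. Let $T$ be the closed equilateral triangle with these vertices, and put
\[
\tau=\max_{\zeta\in T}\Re\zeta .
\]

\begin{lemma}\label{le:13}
Let $b\ne0$ and $\nu\ne0$.
\begin{itemize}
\item[(a)] The interior of $T$, less the origin, is filled by closed orbits of $X$ of positive curvature. Let $D_I$ be the closed region of area $\pi I$ bounded by one of them. Then
\[
Q(I)=\frac{2}{\pi I}\int_{D_I}|\zeta|^2\,d\,\mathrm{area}
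\]
is smooth up to $I=0$, with $Q(0)=0$ and $Q'>0$.
\item[(b)] As $\eps\to0$ with $|m|\le M$, the sets $\Lambda$ accumulate only on $T$. If $\tau>1$, they accumulate only on the largest $D_I$ contained in $\{\Re\zeta\le1\}$.
\item[(c)] For $|\mu|\ge M\eps^2$, each admissible orbit converges in each time direction to the fixed point or to a saddle cycle of period three. There is at most one such cycle in $\Lambda$, and without it $\Lambda=\{0\}$. If $\tau>1$, it can be admissible only for $|\mu|\ge c_0\eps$, with $c_0>0$ fixed.
\end{itemize}
\end{lemma}

This is proved in Appendix~\ref{app:13}. When $b=0$ we put $D_I=\{|\zeta|^2\le I\}$, so that $Q(I)=I$, and we set $\tau=\infty$.

In both cases there are smooth area-preserving action-angle coordinates $\zeta=\Psi_0(\xi)$, $\xi=\sqrt I e^{i\varphi}$, in which $D_I$ is the disc $|\xi|^2\le I$ and $X=i\Omega(I)\xi$. If $\nu\neq0$, the frequency $\Omega$ has the sign of $\nu$. For $b=0$ we have $\Psi_0=\id$ and $\Omega=\nu$. If $\tau>1$, exactly one curve $\partial D_{I_0}$ is tangent to the line $\Re\zeta=1$. It touches the line at one point, and there, at $\eps=0$,
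\begin{equation}\label{eq:contact}
\tilde h_I>0,\qquad \beta:=-\frac{\tilde h_{\varphi\varphi}}{2\tilde h_I}>0 .
\end{equation}
For $b=0$ we have $I_0=Q(I_0)=Q'(I_0)=\beta=1$.

The analysis has three steps. The first (Appendix~\ref{app:one}) makes $G$ rotationally symmetric up to an arbitrarily high order, even at a resonance.

\begin{lemma}\label{le:nf}
Suppose that $\nu\ne0$ or that $\theta_0/2\pi$ is irrational. Fix $N\ge3$ and one of the regions $D_I$. On this region there is a smooth change of variable $\zeta=\Psi_0(\xi)+O(\eps)$, fixing the origin, which takes $G$ to
\begin{equation}\label{eq:nf}
\xi\mapsto\xi\exp\big(\eps^2A(|\xi|^2,m,\eps)+i\Theta(|\xi|^2,m,\eps)\big)+\eps^NR(\xi,m,\eps).
\end{equation}
The functions $A$, $\Theta$ and $R$ are smooth, $A$ and $\Theta$ are real, $R=O(|\xi|^{N+1})$, and
\[
A(I,m,0)=m+aQ(I),\qquad A(0,m,\eps)=m,\qquad \Theta=\theta_0+\eps\Omega(I)+O(\eps^2).
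\]
\end{lemma}

The second step (Appendix~\ref{app:two}) constructs the invariant curve and controls its derivatives down to $\eps=0$. We parametrise the curve by its approximate action $J$ instead of $m$. When $a\neq0$ we always take $a<0$. The case $a>0$ follows by inverting $f$ and conjugating $w$. This changes the signs of $a$ and $\mu$, and preserves $\Lambda$, $\theta_0$, $\nu$ and $\tau$.

\begin{lemma}\label{le:cur}
Assume (iv), $\tau>1$ and $a<0$, and fix integers $k,L\ge2$. There are $I_2>I_0$ and a smooth function $\hat m(J,\eps)=-aQ(J)+O(\eps)$, with $\hat m(0,\eps)=0$, such that the following hold for $|m|\le M$ and small $\eps>0$.
\begin{itemize}
\item[(a)] $\Lambda=\{0\}$ unless $m=\hat m(J,\eps)$ for some $J\in(0,I_2]$. For such $m$, the map $G$ has a normally attracting invariant curve $\Gamma$ around the origin, which tends to $\partial D_J$ as $\eps\to0$, uniformly in $J$. Every point of $\Lambda\setminus\{0\}$ lies on or inside $\Gamma$ and converges to $\Gamma$ in forward time. Every point inside $\Gamma$ converges to $0$ in backward time.
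\item[(b)] For $I_0/2\le J\le I_2$, the curve $\Gamma$ is a graph $I=I_\Gamma(\varphi,J,\eps)$. The function $I_\Gamma$ is $C^k$ up to $\eps=0$, where it equals $J$.
\item[(c)] If $\nu\neq0$, then for these $J$ the map induced on $\Gamma$ is
\[
\psi(\varphi)=\varphi+\omega(J,\eps)+O(\eps^L),\qquad \omega=\theta_0+\eps\Omega(J)+O(\eps^2),
\]
where $\omega$ is smooth and the remainder is $O(\eps^L)$ together with its derivatives in $(\varphi,J,\eps)$ up to order $k$.
\end{itemize}
\end{lemma}

The third step compares $\Gamma$, and the orbits on it, with the boundary. It occupies the next three sections.

\section{Case I: Grazing of the invariant curve}
\label{sec:gr}
For $|\mu|\ge M\eps^2$ the set $\Lambda$ is described by \eqref{eq:far} and Lemma~\ref{le:13}(c). We now consider the remaining parameters.

\begin{theorem}\label{th:gr}
Assume (iv). If $\tau<1$, no admissible curve grazes for small $\alpha$. If $\tau>1$ and $a<0$, there is a function
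\begin{equation}\label{eq:g}
g(\eps)=-aQ(I_0)\,\eps^2+O(\eps^3),
\end{equation}
which for every $k$ is of class $C^k$ on some interval $[0,\eps_k)$, such that for $\eps>0$ and $|\mu|\le M\eps^2$:
\begin{itemize}
\item[(a)] If $\mu\le0$, then $\Lambda=\{0\}$.
\item[(b)] If $0<\mu\le g(\eps)$, there is exactly one admissible curve, and $\Lambda$ is the closed disc that it bounds in the centre manifold. The curve grazes if and only if $\mu=g(\eps)$. The contact is then quadratic and occurs at a single point.
\item[(c)] If $\mu>g(\eps)$, there is no admissible curve.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\tau<1$. An admissible curve requires $|m|\le M$ by Theorem~\ref{th:tan}. By Lemma~\ref{le:13}(b) we then have $\tilde h<0$ on $\Lambda$ for small $\eps$, so nothing grazes.

Let $\tau>1$ and $a<0$. Part (a) is contained in Lemma~\ref{le:cur}(a). The same lemma shows that any admissible curve $\Gamma'$ lies on or inside $\Gamma$. If $\Gamma'\ne\Gamma$, then $\Gamma'$ contains a point inside $\Gamma$, and hence contains the origin. The circle homeomorphism $G|_{\Gamma'}$ then has a fixed point, so all its orbits tend to orbits of period at most two. As $\lambda_0^2\ne1$, the origin is the only such orbit. This is impossible, because the nonzero points of $\Gamma'$ tend to $\Gamma$. Thus $\Gamma$ is the only candidate for an admissible curve.

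Put $S(J,\eps)=\max_\Gamma\tilde h$. As $\eps\to0$, this tends uniformly to $\max_{D_J}\Re\zeta-1$, which has the sign of $J-I_0$. For $J$ near $I_0$, Lemma~\ref{le:cur}(b) and \eqref{eq:contact} show that the maximum is attained at a single nondegenerate critical point. Hence $S$ is $C^{k-1}$ up to $\eps=0$, and $S_J(I_0,0)=\tilde h_I>0$. The implicit function theorem gives a $C^{k-1}$ function $J_g(\eps)=I_0+O(\eps)$ such that $S$ has the sign of $J-J_g(\eps)$ for all $J\in(0,I_2]$. Define
\[
g(\eps)=\eps^2\,\hat m(J_g(\eps),\eps).
\]
Since $\hat m$ increases with $J$, the curve $\Gamma$ is admissible exactly for $0<\mu\le g(\eps)$, and it grazes exactly for $\mu=g(\eps)$. The function $\tilde h$ has no critical points, so it is negative inside an admissible $\Gamma$. The disc bounded by $\Gamma$ is invariant, and therefore equals $\Lambda$. Finally, (b) and (c) characterise $g$ independently of $k$, and $k$ is arbitrary.
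\end{proof}

For $\theta_0\ne2\pi/3$ the condition $\tau>1$ is automatic and $g(\eps)=-a\eps^2+O(\eps^3)$. In particular, the resonant coefficient $d$ has no effect on the leading term at $\theta_0=\pi/2$. At $\theta_0=2\pi/3$ both alternatives occur. For instance, $\nu=1$ and $b=-ib_0$ with $b_0>0$ give $\tau=1/b_0$. The factor $Q(I_0)$ tends to $1$ as $b_0\to0$ and to $1/2$ as $b_0\uparrow1$ (see Appendix~\ref{app:ov}), and for $b_0>1$ there is no grazing curve.

\section{Case II: Border collisions of phase-locked cycles}
\label{sec:sp}
In this section $a<0$, $\nu\ne0$ and $\tau>1$, and we consider the last region, $g(\eps)<\mu\le M\eps^2$. For a reduced fraction $p/q$ close to $\rho=\theta_0/2\pi$, let the \emph{spike} $\mathcal S_{p/q}$ be the set of parameters in this region for which $\Gamma$ carries an admissible cycle of rotation number $p/q$. Put
\[
\eps_{p/q}=\frac{2\pi(p/q-\rho)}{\Omega(I_0)},\qquad K=\pi^2\beta\,|a|\,Q'(I_0).
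\]
For $b=0$ we have $\Omega(I_0)=\nu$ and $K=\pi^2|a|$.

\begin{theorem}\label{th:sp}
In the region $g(\eps)<\mu\le M\eps^2$ the following hold.
\begin{itemize}
\item[(a)] The spikes are disjoint, and $\Lambda=\{0\}$ outside them. On $\mathcal S_{p/q}$, every nonzero admissible orbit converges in forward time to a cycle of period $q$, and in backward time to such a cycle or to the fixed point.
\item[(b)] For $p/q$ close enough to $\rho$, the spike $\mathcal S_{p/q}$ is nonempty if and only if $\eps_{p/q}>0$. As $\eps_{p/q}\downarrow0$, we have $\eps/\eps_{p/q}\to1$ uniformly on $\mathcal S_{p/q}$ and, for every $N$,
\begin{equation}\label{eq:len}
\sup_{\mathcal S_{p/q}}\big(\mu-g(\eps)\big)=(K+o(1))\,\frac{\eps_{p/q}^2}{q^2}+O(\eps_{p/q}^N).
\end{equation}
\item[(c)] For every $N$, the part of the spikes in $\eps\le t$ has total area $O(t^N)$.
\item[(d)] Fix $N$. If $\eps_{p/q}>0$ is small and $q\le\eps_{p/q}^{-N}$, the parameters at which an admissible $p/q$-cycle touches the boundary, including the one on the grazing curve, form a closed loop. This loop is the image of a $C^1$ arc whose two ends coincide, and at that point a cycle touches the boundary twice.
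\end{itemize}
\end{theorem}

\begin{proof}
We use Lemma~\ref{le:cur} with $k$ and $L$ large.

\emph{Part (a).} A nonzero admissible orbit tends to $\Gamma$. By normal hyperbolicity it is asymptotic to an orbit on $\Gamma$ \cite{HPS}, and its limit set lies in the closed set $\Lambda$. If $\psi$ had irrational rotation number, this limit set would be all of $\Gamma$ by Denjoy's theorem. But $\Gamma$ is not admissible. So the rotation number is rational, and every orbit on $\Gamma$ converges to a cycle in each time direction \cite{KH}. Together with Lemma~\ref{le:cur}(a), this proves (a).

\emph{The gaps of a cycle.} Suppose that $\psi$ has rotation number $p/q$. By Lemma~\ref{le:cur}(c), $2\pi p/q=\omega+O(\eps^L)$, so
\begin{equation}\label{eq:pos}
\Omega(I_0)\,\eps_{p/q}=\eps\,\big(\Omega(J)+O(\eps)\big).
\end{equation}
Thus $\eps_{p/q}$ is positive and comparable to $\eps$. In particular $p/q\ne\rho$, so $q\to\infty$ as $\eps\to0$. With $\eta=\eps_{p/q}^L$, the map $\psi$ is within $O(\eta)$ of the rotation by $2\pi p/q$. We claim that every gap between neighbouring points of a cycle has length
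\begin{equation}\label{eq:gap}
2\pi/q+O(\sqrt\eta),
\end{equation}
uniformly in $q$. For $q\le\eta^{-1/2}$ this follows from $\psi^j(\varphi)=\varphi+2\pi jp/q+O(j\eta)$. For larger $q$, Dirichlet's theorem gives integers $p'$ and $1\le q'\le\eta^{-1/2}$ with $q'p/q-p'=O(\sqrt\eta)$. The function $\psi^{q'}(\varphi)-\varphi-2\pi p'$ is then $O(\sqrt\eta)$. It has no zero, because $p'/q'\ne p/q$. So each point of the cycle has another within $O(\sqrt\eta)$, always on the same side. All gaps are therefore $O(\sqrt\eta)$, and so is $2\pi/q$. This proves \eqref{eq:gap}.

\emph{The forbidden arc.} A cycle is admissible exactly when it avoids $\Gamma\cap\{\tilde h>0\}$. If $J-J_g(\eps)$ is bounded below by a positive number, this set contains an arc of length bounded below. Hence \eqref{eq:gap} implies $J\to I_0$ on the spikes as $\eps\to0$, and \eqref{eq:pos} gives $\eps/\eps_{p/q}\to1$.

Write $J=J_g(\eps)+\sigma^2$, with $\sigma$ in a small fixed interval around $0$. By \eqref{eq:contact}, the equation $\tilde h=0$ on $\Gamma$ gives $J-J_g(\eps)$ as a function of $(\varphi,\eps)$ with a nondegenerate minimum in $\varphi$, of value zero. Taking its signed square root and inverting, we obtain a smooth function $\varphi=B(\sigma,\eps)$ with $B_\sigma(0,0)=\beta^{-1/2}$. The set $\Gamma\cap\{\tilde h>0\}$ is the open arc with ends $B(\pm\sigma,\eps)$. Its length $\ell$ and the distance from the grazing curve satisfy
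\begin{equation}\label{eq:arc}
\ell=\frac{2|\sigma|}{\sqrt\beta}\big(1+O(|\sigma|+\eps)\big),\qquad
\mu-g(\eps)=|a|Q'(I_0)\,\eps^2\sigma^2\big(1+O(|\sigma|+\eps)\big).
\end{equation}

\emph{Part (b).} Measure the angle from the end $B$, so that the circle map becomes $\tilde\psi(\varphi)=\psi(\varphi+B)-B$. At fixed $\sigma$ we have $\partial_\eps\tilde\psi=\Omega(J)+O(\eps)$. Hence $\partial_\eps\tilde\psi^q$ is nonzero and has the sign of $\nu$. At $\eps=0$ the map $\tilde\psi$ is the rotation by $\theta_0$. It follows that, for small $\eps_{p/q}>0$, the equation
\begin{equation}\label{eq:per}
\tilde\psi^q(\varphi)=\varphi+2\pi p
\end{equation}
has exactly one solution $\eps=E(\sigma,\varphi)$, and $E$ is smooth.

At $\sigma=0$ the contact point $\varphi=0$ is $p/q$-periodic only for $\eps=E(0,0)$. Choose $\varphi$ outside its orbit for that parameter. Then the cycle through $\varphi$ at $\eps=E(0,\varphi)$ avoids the contact point. By continuity it stays admissible for small $\sigma>0$. So $\mathcal S_{p/q}$ is nonempty.

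By \eqref{eq:gap}, an admissible cycle requires $\ell\le2\pi/q+C'\sqrt\eta$, for a constant $C'$. Conversely, at $\eps=E(\sigma,0)$ the cycle through an end of the arc is admissible whenever $\ell\le2\pi/q-C'\sqrt\eta$. So the supremum of $\ell$ on the spike is $2\pi/q+O(\sqrt\eta)$. Substituting this in \eqref{eq:arc}, with $L\ge2N$, gives \eqref{eq:len}.

\emph{Part (c).} Consider $t/2\le\eps\le t$ and take $L\ge3N$. There are $O(t^{-2N})$ spikes with $q\le t^{-N}$. At fixed $\sigma$ each has width $O(t^L)$ in $\eps$, because $\omega=2\pi p/q+O(t^L)$ on it. By (b), all the other spikes lie within $O(t^N)$ of the grazing curve. The area is thus $O(t^N)$, and we sum over dyadic intervals.

\emph{Part (d).} The $p/q$-cycles that meet the boundary occur exactly along the arc $\eps=E(\sigma,0)$. Implicit differentiation of \eqref{eq:per} expresses $-E_\sigma$ as a ratio of sums of $\partial_\sigma\tilde\psi$ and $\partial_\eps\tilde\psi$ with the same positive weights. So $E_\sigma$ is bounded. Along the arc, the derivatives $y_j=d\tilde\psi^j(0)/d\sigma$ therefore satisfy
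\[
y_{j+1}=(1+O(\eta))\,y_j+v+O(\eta),\qquad y_0=y_q=0,
\]
where $v=d\omega/d\sigma$ does not depend on $j$. Take $L>N$, so that $q\eta\to0$. Then $v=O(\eta)$ and $y_j=O(q\eta)$ for $0\le j\le q$. The gaps thus vary with $\sigma$ at a rate $o(1)$, while $\ell$ grows with $|\sigma|$ at a rate bounded below. On each side of $\sigma=0$, the cycle is admissible up to the unique value at which the forbidden arc fills a gap. At the positive value $\sigma_*$, both ends of the arc lie on the cycle. Hence $E(-\sigma_*,0)=E(\sigma_*,0)$, and $-\sigma_*$ is the negative value.
\end{proof}

The surviving cycles can be stable. Suppose that the $p/q$ Arnold tongue meets the grazing curve in more than a point, so that $E(0,\cdot)$ is not constant. In the proof of (b) we can then choose $\varphi$ with $\nu E_\varphi>0$. Differentiating \eqref{eq:per} gives the multiplier $(\tilde\psi^q)'=1-E_\varphi\,\partial_\eps\tilde\psi^q<1$. This cycle attracts within the centre manifold, and it continues across the grazing curve without touching the boundary.

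To measure how far the invariant sets outlive the torus, put
\[
\Delta(\eps)=\sup\{\mu-g(\eps):\ |\mu|\le M\eps^2,\ \Lambda\ne\{0\}\}.
\]

\begin{corollary}\label{co:dio}
We have $\Delta(\eps)=o(\eps^2)$ and, for every $\gamma>0$,
\begin{equation}\label{eq:dio}
\limsup_{\eps\downarrow0}\frac{\Delta(\eps)}{\eps^{2+\gamma}}
=K\left(\frac{|\Omega(I_0)|}{2\pi}\right)^{\gamma}
\limsup_{\substack{p/q\to\rho\\ \nu(p/q-\rho)>0}}\frac{1}{q^2\,|p/q-\rho|^{\gamma}} .
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:sp}(a), positive values of $\Delta$ come only from spikes. On a spike $\eps\sim\eps_{p/q}$, so both claims follow from \eqref{eq:len} with $N>2+\gamma$ and from $q\to\infty$.
\end{proof}

If $\rho=p_0/q_0$ in lowest terms, the last upper limit equals $q_0^2$ for $\gamma=2$, so the longest spikes have order $\eps^4$. If $\rho$ is irrational, its convergents alternate around it and satisfy $q^2|p/q-\rho|<1$. Taking $\gamma=1$ gives, for irrational $\rho$,
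\[
\limsup_{\eps\downarrow0}\Delta(\eps)/\eps^3\ \ge\ \tfrac{\pi}{2}\,|a\nu| .
\]
This upper limit is infinite for almost every $\rho$, since the partial quotients of each parity are almost surely unbounded. For a Liouville number with its fast approximations on the relevant side, \eqref{eq:dio} is infinite for every $\gamma>0$. So the bound $\Delta=o(\eps^2)$ cannot be improved by any power of $\eps$, even under (i)--(iii).

\section{Case III: Vanishing Lyapunov coefficient}
\label{sec:deg}
We now allow $a=0$. Assume the hypothesis of Lemma~\ref{le:nf} and $\tau>1$. Since $A_m=1+O(\eps)$, the equation $A(J,m,\eps)=0$ has a smooth solution $m=\hat m(J,\eps)$. For this $m$, the circle $I=J$ is invariant under \eqref{eq:nf} without its remainder. Let $S_0(J,\eps)$ be the maximum of $\tilde h$ on that circle. By \eqref{eq:contact}, the equation $S_0=0$ has a smooth solution $J=\hat J(\eps)$ with $\hat J(0)=I_0$. Put
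\[
\hat g(\eps)=\eps^2\hat m(\hat J,\eps),\qquad \chi(\eps)=A_I\big(\hat J,\hat m(\hat J,\eps),\eps\big).
\]
The normal form is built order by order, so each Taylor coefficient of $\hat g$ and $\chi$ is independent of $N$ for large $N$. We obtain two formal series, and $\chi(0)=aQ'(I_0)$.

\begin{theorem}\label{th:deg}
Suppose that the formal series $\chi$ is not zero. For every $k$ there is a $C^k$ function $g$ on an interval $[0,\eps_k)$, with the same $k$-jet at $0$ as $\hat g$, such that for $\eps>0$ and $\mu=g(\eps)$ a normally hyperbolic admissible curve grazes. Within the centre manifold, this curve attracts if the first nonzero coefficient of $\chi$ is negative, and repels if it is positive.
\end{theorem}

\begin{proof}
Let $j$ be the order of $\chi$. In the region $|J-\hat J(\eps)|\le\eps^{j+1}$ we have $|A_I(J,\hat m,\eps)|\ge c_0\eps^j$ for some $c_0>0$. Fix $L>j+k+1$. By Appendix~\ref{app:ann}, for $N$ large there is in this region an invariant curve $I=J+O(\eps^L)$, with the estimate valid for $k+2$ derivatives. Its stability is given by the sign of $A_I$. The maximum of $\tilde h$ on it is $S=S_0+O(\eps^L)$, with $k+1$ derivatives. Since $\partial_JS_0$ is bounded below, $S$ has a unique zero $J_g(\eps)$ in the region. Implicit differentiation gives $J_g-\hat J=O(\eps^L)$ with $k$ derivatives. We take $g=\eps^2\hat m(J_g,\eps)$.
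\end{proof}

For example, away from strong resonances, suppose that the Lyapunov coefficient along the NS curve is $a_1\eps+O(\eps^2)$ with $a_1\ne0$. Then $A=m+a_1\eps I+O(\eps^2)$, and the tangency is cubic: $g(\eps)=-a_1\eps^3+O(\eps^4)$.

The excluded case $\chi=0$ has infinite codimension. Indeed, adding $t\eps^j$ ($t$ real, $j\ge1$) to $c$ in \eqref{eq:f} adds $t\eps^jQ(I)+O(\eps^{j+1})$ to $A$. This changes the $j$th coefficient of $\chi$ by $tQ'(I_0)$ and leaves the earlier ones unchanged.

\section{Examples}
\label{sec:ex}
The following examples show that the regularity in Theorem~\ref{th:gr} is optimal, and that neither (iv) nor the condition $\chi\ne0$ can simply be omitted. In each of them $n=2$, $z=w$ and $H=\Re w-\eps$. In the first and third, $\eps_j\downarrow0$ is a sequence with $\theta_0+\eps_j=2\pi p_j/q_j$.

\subsection*{A grazing curve that is not $C^\infty$}
Start with the time-one map of $\dot w=\mu w-w|w|^2$, followed by the rotation through $\theta_0+\eps$. Here $a=-1$, $b=0$, $\nu=1$ and $g(\eps)=\eps^2$. With $u=|w|^{-2}$ and $\varphi=\arg w$, this map is the rotation through $2\pi p_j/q_j$ composed with the time-one map of $\dot u=-2\mu u+2$, $\dot\varphi=\eps-\eps_j$. Near $|w|=\eps_j$, $\eps=\eps_j$, replace this field by
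\[
\dot u=-2\mu u+2+\gamma_j\,e(q_j\varphi),\qquad \dot\varphi=\eps-\eps_j-\gamma_j\sin q_j\varphi .
\]
Here $e\ge0$ is smooth, $2\pi$-periodic and not identically zero, with compact support in $(0,\pi)$ modulo $2\pi$. We use cut-offs in $|w|$ and $\eps$ with disjoint supports. If $\gamma_j>0$ decreases fast enough, the new family is $C^\infty$ and has the same Taylor series at the origin, so Theorem~\ref{th:gr} applies.

Fix $j$, let $(\mu,\eps)$ be close to $(\eps_j^2,\eps_j)$, and put $v=u-1/\mu$. The field has $q_j$ saddles and $q_j$ nodes on $v=0$. One node is at $\varphi=t:=q_j^{-1}\arcsin((\eps-\eps_j)/\gamma_j)$. The equilibria and the unstable separatrices form an invariant Jordan curve $v=v(\varphi)\ge0$. Between this node and the saddle on its left we have $v=0$. Just to the right of the node $v$ is positive and obeys $\dot v=-2\mu v$, while $\varphi-t$ decays exponentially. So $v\ge c_1(\varphi-t)^s$ there, with constants $c_1>0$ and $s\ge2$ that depend only on $j$.

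For $\eps\ge\eps_j$ the curve lies in $|w|\le\sqrt\mu$ and passes through $w=\sqrt\mu$. Hence $g(\eps)=\eps^2$. For $\eps<\eps_j$ we have $\Re w\le\sqrt\mu-c_2|t|^s$ on the curve: use the bound on $v$ for $|\varphi|\le|t|/2$, and the factor $\cos\varphi$ elsewhere. Hence $g(\eps)\ge\eps^2+c_3|\eps-\eps_j|^s$, with $c_3>0$. So $g(\eps)-\eps^2$ vanishes on one side of $\eps_j$ without being flat there, and $g$ is not $C^\infty$ near any $\eps_j$.

\subsection*{A 1:4 resonance with constant angle}
Let $F$ be $i$ times the time-one map of $\dot w=\mu w-w|w|^2+2\bar w^3$. Then $a=-1$ and $\nu=0$. The coordinate axes and the diagonals are invariant under the flow. On them $r=|w|$ obeys $\dot r=\mu r+r^3$ and $\dot r=\mu r-3r^3$, respectively. So $\Lambda\setminus\{0\}$ avoids the axes if $\mu\ge0$, and the diagonals if $\mu<0$. An admissible curve with the origin removed is connected, so it would lie in one of four open sectors. But $F$ permutes these sectors cyclically. There is therefore no admissible curve.

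\subsection*{A degeneracy of infinite order}
Let $F$ be $e^{\mu+i(\theta_0+\eps)}$ times the time-one map of $\dot w=\sum_j\gamma_j(\eps)\bar w^{q_j-1}$. The $\gamma_j$ are bump functions with disjoint supports and $\gamma_j(\eps_j)>0$, small enough for $F$ to be $C^\infty$. The field has zero divergence, so $\det DF=e^{2\mu}$ and an admissible curve requires $\mu=0$. At $(\mu,\eps)=(0,\eps_j)$, the function $\Re w^{q_j}$ increases strictly along every nonzero orbit. So there is no admissible curve on any of the lines $\eps=\eps_j$. No continuous grazing curve reaches the codimension-two point, although $\nu=1$ and $\tau=\infty$.

\section{Concluding remarks}
\label{sec:cr}
For every angle $0<\theta_0<\pi$, and under the conditions $a\ne0$, $\nu\ne0$ and $\tau>1$, we have described the admissible orbits in a full neighbourhood of a border-NS point. Besides the three curves found in \cite{CD}, the diagram contains infinitely many spikes on the grazing curve and, at the 1:3 resonance, possibly a region with an admissible saddle cycle of period three. The area of the spikes is smaller than every power of $\eps$, so a numerical scan will easily miss them. Their lengths, on the other hand, can dominate the cubic term of the grazing curve.

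We have not decided whether a grazing curve exists when $\tau=1$. At a strong resonance with $\nu=0$ we have only the bound of Theorem~\ref{th:tan}, and the spikes have not been analysed when $a\nu=0$. Orbits that cross the boundary depend on the class of nonsmooth system and are outside the present framework.

\appendix
\section{The 1:3 resonance}
\label{app:13}
We prove the three parts of Lemma~\ref{le:13} in turn. Here $\lambda_0^3=1$.

\subsection{The closed orbits}
\label{app:ov}
Let $\zeta_*$ be a vertex of $T$ and put $\zeta=\zeta_*x$. The field $X$ becomes
\[
\dot x=i\nu(x-\bar x^2)=-\frac{i\nu}{3}\frac{\partial P}{\partial\bar x},\qquad
P=1-3|x|^2+2\Re x^3=\prod_{j=0}^2\big(1+2\Re(\lambda_0^jx)\big).
\]
It is Hamiltonian, and the three factors of $P$ vanish on the sides of $T$. Inside $T$ the function $\log P$ has negative definite Hessian. Its level curves are therefore closed orbits of positive curvature around the origin.

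Action-angle coordinates are smooth at the origin, because the Birkhoff normal form converges in one degree of freedom \cite{SiMo}. The rotation by $\lambda_0$ preserves each closed orbit and commutes with the flow, so it adds $2\pi/3$ to $\varphi$. Thus $\Psi_0$ commutes with this rotation. It follows that $D\Psi_0(0)$ is a rotation, and that $Q$ is smooth with $Q(I)=I+O(I^2)$.

Let $I>0$ and let $r$ be the distance from $0$ to $\partial D_I$. By convexity and symmetry, $D_I$ contains the disc of radius $r$ and is strictly contained in an equilateral triangle $T'$ circumscribed about that disc. Direct integration shows that the mean of $|\zeta|^2$ over $T'$ is exactly $r^2$. Since $|\zeta|>r$ on $T'\setminus D_I$, the mean over $D_I$ is smaller, that is, $Q(I)<2r^2$. On the other hand, $(IQ)'$ is twice the $\varphi$-average of $|\zeta|^2$ on $\partial D_I$, which is at least $2r^2$. Hence $IQ'>0$. As $D_I$ fills $T$, whose inradius is $|\nu/2b|$, the value $Q(I)$ tends to $|\nu/b|^2/2$.

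\subsection{Location of the admissible orbits}
By \eqref{eq:G}, $G^3=\id+3\eps X+O(\eps^2)$. So the orbits of $G^3$ approximate those of $X$ on bounded time intervals. If points of $\Lambda$ converge to $\zeta$ as $\eps\to0$, the whole $X$-orbit of $\zeta$ therefore lies in the bounded set
\[
T_1=\{\Re(\lambda_0^j\zeta)\le1,\ j=0,1,2\}.
\]
The complement of $T$ consists of six invariant rays and six invariant convex regions, none of which contains an equilibrium. Orbits on the rays are unbounded. In the regions $P$ is a nonzero constant on each orbit, so a bounded orbit would be closed and would surround an equilibrium. Hence $\zeta\in T$.

If $\tau>1$, no vertex of $T$ lies in $T_1$. This excludes $\zeta\in\partial T$, since orbits on $\partial T$ tend to vertices. So $\zeta$ is the origin or lies on a closed orbit contained in $\{\Re\zeta\le1\}$.

\subsection{Away from the Neimark-Sacker curve}
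We have $f^3(w)=w+\kappa w+b_3\bar w^2+O(|w|^3)$, with $\kappa=\lambda^3-1$ and $b_3=3b+O(|\alpha|)$. As $\nu\ne0$, the modulus $|\kappa|$ is comparable to $|\mu|+\eps$. In the variable $\zeta=w/\eps$, on a fixed disc, $f^3$ takes the form $\zeta\mapsto\zeta+\kappa Y(\zeta)$, where
\[
Y=\zeta+b_*\bar\zeta^2+O(\delta)\ \text{ in } C^2,\qquad b_*=b_3\eps/\kappa=O(1),\qquad \delta=\eps^2/|\kappa|=O(\eps).
\]
The leading part of $Y$ is $\partial W/\partial\bar\zeta$ for $W=|\zeta|^2+\frac23\Re(b_*\bar\zeta^3)$. Its zeros are the origin, with Jacobian $1$, and three points of modulus $1/|b_*|$, with Jacobian $-3$. They are uniformly nondegenerate, so the zeros of $Y$ lie within $O(\delta)$ of them. The nonzero zeros of $Y$, when they lie in the disc, form a saddle cycle of period three.

Near these three points we add to $W$ cut-off linear functions of size $O(\delta)$, so that $\partial W/\partial\bar\zeta$ vanishes at the zeros of $Y$. The difference $\partial W/\partial\bar\zeta-Y$ then vanishes at all zeros of $Y$ and has Lipschitz constant $O(\delta)$. It is therefore $O(\delta|Y|)$, and
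\[
W(\zeta+\kappa Y)-W(\zeta)=\big(2\Re\kappa+O(|\kappa|\delta+|\kappa|^2)\big)|Y|^2
=\big(6\mu+O(\mu^2+\eps^2)\big)|Y|^2 .
\]
For $|\mu|\ge M\eps^2$ with $M$ large, $W$ is thus strictly monotone along nonconstant orbits of $f^3$. Each such orbit in $\Lambda$ joins two different zeros of $Y$. In particular $\Lambda=\{0\}$ unless the cycle is admissible. If $|\mu|/\eps$ is small, then $b_*$ is close to $b/(i\nu)$ and the cycle is close to the vertices of $T$. It is then not admissible when $\tau>1$.

\section{Step one: the normal form}
\label{app:one}
We prove Lemma~\ref{le:nf}. If $\theta_0/2\pi$ is irrational, \eqref{eq:nf} is the rescaled Poincar\'e normal form of $f$ of degree $N$, and only Appendix~\ref{app:rad} is needed. So let $\theta_0/2\pi$ be rational and $\nu\ne0$. We work on a region slightly larger than the given one.

\subsection{Averaging}
In the coordinate $\xi=\Psi_0^{-1}(\zeta)$ we have $X=\Omega Z$, where $Z=i\xi$ and $\Omega\ne0$. Let $\mathcal R_t$ be the rotation through $t$, and let $\langle e\rangle$ be the average over $t$ of the pull-backs $\mathcal R_t^*e$ of a vector field $e$. Suppose that, for some $j\ge2$,
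\[
G=\lambda_0(G_j+\eps^je)+O(\eps^{j+1}),
\]
where $G_j=\id+\eps X+O(\eps^2)$ commutes with all rotations and $e=e(\xi,m)$ vanishes at $\xi=0$. This holds for $j=2$.

Conjugation by $\id+\eps^ju$ adds $u-\mathcal R_{\theta_0}^*u$ to $e$. Since $\mathcal R_{\theta_0}$ has finite order, we can in this way replace $e$ by its average over the powers of $\mathcal R_{\theta_0}$. Next, if $u$ commutes with $\mathcal R_{\theta_0}$, conjugation by $\id+\eps^{j-1}u$ subtracts $[X,u]=Du\,X-DX\,u$ from $e$ and leaves the lower orders unchanged. It remains to solve $[X,u]=e-\langle e\rangle$.

For a field $v$ with $\langle v\rangle=0$, the field $\mathcal Kv=\frac1{2\pi}\int_0^{2\pi}t\,\mathcal R_t^*v\,dt$ has zero average and satisfies $[Z,\mathcal Kv]=v$. Regarding $\Omega$ as a function of $\xi$, we have $[X,u]=\Omega[Z,u]-d\Omega(u)Z$. Put
\[
u_1=\Omega^{-1}\mathcal K(e-\langle e\rangle),\qquad u_2=\Omega^{-1}\mathcal K\big(d\Omega(u_1)Z\big).
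\]
The field $d\Omega(u_1)Z$ has zero average, and $d\Omega(u_2)=0$ because $u_2$ is a multiple of $Z$. So $u=u_1+u_2$ is a solution. It is smooth, vanishes at $0$ and commutes with $\mathcal R_{\theta_0}$. This completes the induction, which we continue until the remainder is $O(\eps^{2N})$.

\subsection{The remainder at the origin}
Since $\lambda_0\ne\bar\lambda_0$, a linear change $\id+O(\eps^{2N})$ makes the linear part exactly $\lambda\xi$. We then treat the Taylor terms of the remainder of degrees $2,\dots,N$ in turn. The monomials $\xi^{l+1}\bar\xi^l$ are moved to the symmetric part. Any other monomial $\xi^j\bar\xi^l$ is removed by the usual polynomial change, with divisor $\lambda^j\bar\lambda^l-\lambda$. As $\mu=O(\eps^2)$ and $\nu\ne0$, this divisor is either nonzero at $\eps=0$ or is $\eps$ times a nonvanishing smooth function. Each degree thus costs at most one power of $\eps$, and the final remainder is $\eps^NR$ with $R=O(|\xi|^{N+1})$.

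The symmetric part is $\xi$ times a smooth function of $(|\xi|^2,m,\eps)$, equal to $\lambda_0(1+i\eps\Omega+O(\eps^2))$. Taking its logarithm gives \eqref{eq:nf} and the expansion of $\Theta$.

\subsection{The radial coefficient}
\label{app:rad}
The multipliers at the origin have modulus $e^{\eps^2m}$, so $A(0,m,\eps)=m$. In the $\zeta$-plane, the region $|\xi|^2\le I$ has area $\pi I+O(\eps)$, smoothly in $I$. By \eqref{eq:nf}, one iteration increases this area by $2\pi I\eps^2A(I,m,0)+O(\eps^3)$. By \eqref{eq:detG}, the same increase is
\[
\eps^2\int_{D_I}(2m+4a|\zeta|^2)\,d\,\mathrm{area}+O(\eps^3)=2\pi I\eps^2\big(m+aQ(I)\big)+O(\eps^3).
\]
Hence $A(I,m,0)=m+aQ(I)$.

\section{Step two: the invariant curve}
\label{app:two}
We use the persistence theorem of \cite{Fe,HPS} in the following form. A compact $k$-normally hyperbolic invariant manifold of a $C^k$ diffeomorphism persists under $C^k$-small perturbations. The perturbed manifold is $C^k$-close to the original one, is normally hyperbolic, and is the maximal invariant set in a fixed neighbourhood. We need a version for weak contraction.

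\begin{lemma}\label{le:per}
For each $k$ there is $\delta>0$ with the following property. Let $0<|\kappa|\le\delta$ and $\omega\in\R$. Let $R_1,R_2$ be functions of $(y,\varphi,t)$, $2\pi$-periodic in $\varphi$, with $C^{k+1}$ norm at most $\delta$ on $|y|\le1$, $|t|\le1$, $t\in\R^2$. Then for $|t|\le1/2$ the maximal invariant set in $|y|\le1$ of
\[
(y,\varphi)\mapsto\big((1-\kappa)y+\kappa R_1,\ \varphi+\omega+\kappa R_2\big)
\]
is a graph $y=u(\varphi,t)$ with $\|u\|_{C^k}\le1/2$. It is normally attracting if $\kappa>0$ and normally repelling if $\kappa<0$.
\end{lemma}

\begin{proof}
Extend $R_1$ and $R_2$, with norm $O(\delta)$, to $y\in\R$ and to $t$ in a torus, and treat $t$ as a variable fixed by the map. The inverse map has the same form with $\kappa$ of opposite sign, so we may take $\kappa>0$. The strip $|y|\le1$ is then mapped into itself. By the discrete Gronwall inequality, applied to each derivative in turn, the iterate of order $l=\lceil1/\kappa\rceil$ is $O(\delta)$-close in $C^{k+1}$ on the strip to
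\[
(y,\varphi,t)\mapsto(e^{-1}y,\ \varphi+l\omega,\ t).
\]
These model maps form a compact family. For each of them $y=0$ is normally hyperbolic of every order and attracts the strip. The persistence theorem therefore applies uniformly. The resulting graph is the intersection of the forward images of the strip, which is the same for the map and for its iterate.
\end{proof}

\subsection{The curve in a thin annulus}
\label{app:ann}
Suppose that Lemma~\ref{le:nf} applies, and let $m=\hat m(J,\eps)$ solve $A(J,m,\eps)=0$. We omit the arguments $m$ and $\eps$. In polar coordinates, \eqref{eq:nf} reads
\begin{equation}\label{eq:pol}
\log I'=\log I+2\eps^2A(I)+O\big((\eps\sqrt I)^N\big),\qquad
\varphi'=\varphi+\Theta(I)+O\big((\eps\sqrt I)^N\big),
\end{equation}
and the remainders have the same order after differentiation in $\log I$ and $\varphi$.

Assume that $|A_I(J)|\ge c_0\eps^j$, where either $j=0$ or $J\ge I_0/2$. Put $r=\eps\sqrt J$ and $L_1=L+(k+1)(j+3)$, and take $N\ge2L_1$. With $I=J\exp(r^{L_1}y)$ and $|y|\le1$, the map becomes
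\[
y'=(1-\kappa)y+O(r^{L_1}),\qquad \varphi'=\varphi+\Theta(J)+O(r^{L_1}),\qquad \kappa=-2r^2A_I(J).
\]
The remainders are $o(\kappa)$ in $C^{k+1}$. By Lemma~\ref{le:per}, the maximal invariant set in the annulus $|y|\le1$ is a normally hyperbolic curve $\Gamma$.

For $J\ge I_0/2$ we also let the parameters vary, as $(J,\eps)=(J_1,\eps_1)+\eps_1^{j+3}t$, keeping the scale $r^{L_1}$ at its value for $t=0$. Then $\kappa$ and $\Theta(J)$ vary by $O(\eps_1^{j+3})=o(\kappa)$ in $C^{k+1}$, so Lemma~\ref{le:per} applies with the parameter $t$. Each derivative in $(J,\eps)$ costs a factor $\eps^{-(j+3)}$. Hence $\Gamma$ is a graph
\[
I=J+O(\eps^L),
\]
and the estimate holds for all derivatives in $(\varphi,J,\eps)$ up to order $k$. The graphs obtained from nearby base points agree by maximality. When $a<0$ we can take $j=0$ for all $J$, and this proves parts (b) and (c) of Lemma~\ref{le:cur}, with $\omega=\Theta(J,\hat m(J,\eps),\eps)$.

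\subsection{Orbits outside the annulus}
Let $a<0$ and $\tau>1$. By Theorem~\ref{th:tan} if $b=0$, and by Lemma~\ref{le:13}(b) if $b\neq0$, there are $I_0<I_1<I_2<I_3$ such that $\Lambda\subset\{I\le I_1\}$ and \eqref{eq:pol} holds for $I\le I_3$. On this range $A_I\le-c_0<0$.

If $m\le0$, then $A\le-c_0I$. By \eqref{eq:pol}, every nonzero orbit leaves $\{I\le I_1\}$ in backward time. If $m>\hat m(I_2,\eps)$, then $A$ is bounded below by a positive constant on $[0,I_1]$, and every nonzero orbit leaves in forward time. In both cases $\Lambda=\{0\}$.

Otherwise $m=\hat m(J,\eps)$ with $0<J\le I_2$. Then $A(I)$ has the sign of $J-I$, and $|A(I)|\ge c_0|I-J|$. Outside the annulus $|y|<1$, the term $\eps^2|A|$ is at least a constant times $r^{L_1+2}$ for $I\le2J$, and at least a constant times $\eps^2I$ for $I\ge2J$. In both ranges it dominates the remainder in \eqref{eq:pol}, so $I$ moves strictly towards $J$.

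The annulus is forward invariant, and no orbit crosses $\Gamma$. So every nonzero orbit enters the annulus and converges to $\Gamma$. A point not on $\Gamma$ leaves the annulus in backward time. It then tends to $0$ if it is inside $\Gamma$, and leaves $\{I\le I_1\}$ if it is outside. This proves Lemma~\ref{le:cur}(a).

\subsection{Weak resonances with $\nu=0$}
One case of Lemma~\ref{le:cur} is not covered by Lemma~\ref{le:nf}: $\theta_0/2\pi$ is rational and $\nu=0$. By (iv) the resonance is weak, so $b=0$. Part (a) then follows from Theorem~\ref{th:tan} and the classical NS theorem \cite{Io,Ku}, if $I_2>\max(1,C^2)$. That theorem concerns a fixed neighbourhood of $w=0$. There the maximal invariant set is $\{0\}$ for $\mu\le0$. For $\mu>0$ it is the disc bounded by a normally attracting curve $\Gamma$ with $|w|^2\sim\mu/|a|$, which attracts all nonzero orbits and whose interior tends to $0$ in backward time.

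To prove (b), put $\hat m=-aJ$ and $|\zeta|^2=Je^x$. The map becomes
\[
x'=x+2aJ\eps^2(e^x-1)+O(\eps^3),\qquad \varphi'=\varphi+\theta_0+\eps^2V(x,J)+O(\eps^3),
\]
with $V$ and the remainders smooth. For a smooth graph $x=u(\varphi,J,\eps)=O(\eps)$, consider the defect $x'-u(\varphi')$ on the graph. It is $O(\eps^3)$ for $u=0$. Suppose that it equals $\eps^le(\varphi,J)+O(\eps^{l+1})$ with $l\ge3$.

Adding $\eps^lv$ to $u$ adds $v(\varphi)-v(\varphi+\theta_0)$ to $e$, so we may assume that $e$ is $\theta_0$-periodic. Adding $\eps^{l-2}v$, with $v$ $\theta_0$-periodic, adds $2aJv-V(0,J)v_\varphi$ to $e$. All other changes are $O(\eps^{l+1})$. The smooth $\theta_0$-periodic function
\[
v(\varphi,J)=-\frac1{2aJ}\int_0^\infty \exp(-s)\;e\Big(\varphi+\frac{sV(0,J)}{2aJ},\,J\Big)\,ds
\]
makes the new $e$ vanish. By induction we obtain a smooth graph with defect $O(\eps^N)$.

Now put $x=u+\eps^{L_1}y$, with $L_1$ and $N$ as in Appendix~\ref{app:ann} and $j=0$. Then
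\[
y'=(1+2aJ\eps^2)y+O(\eps^3),\qquad \varphi'=\varphi+\theta_0+\eps^2V(0,J)+O(\eps^3).
\]
Lemma~\ref{le:per} applies as before, with $\kappa=-2aJ\eps^2$. It gives an invariant graph $x=u+O(\eps^L)$, with the estimate valid for $k$ derivatives. This graph is $\Gamma$, by the uniqueness in the NS theorem, and (b) follows.

\end{document}
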